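\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IE}{\mathbb E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Cs}{C$^\ast$}
\newcommand{\rg}{\mathrm C_{\mathrm r}^\ast}
\newcommand{\QZ}{\operatorname{QZ}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[C$^*$-simplicity of relative profinite completions]{C$^*$-simplicity of relative profinite completions along polycyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

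\begin{document}

\begin{abstract}
Mukohara proved that the relative profinite completions of many generalized Baumslag-Solitar groups are \Cs-simple and have a unique KMS-weight. We prove such a theorem without assuming an action on a tree or on any other space. Let $G$ be the completion of a group $\Ga$ along a commensurated virtually polycyclic subgroup. If $G$ has trivial amenable radical, then its KMS-weight is unique. If the amenable subgroups of $\Ga$ are virtually solvable of finite abelian ranks, then $G$ is \Cs-simple if and only if its amenable radical is trivial. For completions along abelian subgroups we also characterize \Cs-simplicity with no assumption on $\Ga$.
\end{abstract}
\maketitle

\section{Introduction}
A locally compact group $G$ is \Cs-simple if its reduced group \Cs-algebra $\rg(G)$ is simple. For discrete groups the subject goes back to Powers \cite{Po} and is now well understood. A discrete group is \Cs-simple exactly when it acts freely on its Furstenberg boundary \cite{KK,BKKO}, and exactly when it has no confined amenable subgroup \cite{Ke}. Triviality of the amenable radical is equivalent to uniqueness of the trace \cite{BKKO}. It does not imply \Cs-simplicity in general \cite{LB}, although it does for linear groups and in many other classes \cite{BKKO}.

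Much less is known for non-discrete groups. Suzuki found the first \Cs-simple ones \cite{S1,S2}, and showed that \Cs-simplicity passes from an open normal subgroup $N$ and the quotient $G/N$ to $G$ \cite{S3}. The Neretin groups have recently been added to the list \cite{Ner}. Another source of examples is the relative profinite completion of a group $\Ga$ along a commensurated subgroup $\La$. Raum treated the Baumslag-Solitar groups \cite{Ra}. Mukohara \cite{Mu} then proved \Cs-simplicity, and uniqueness of the KMS-weight for the modular flow, for the completions of a large family of fundamental groups of graphs of infinite cyclic groups. Her proof is a ping-pong argument with normal forms in HNN extensions. The discrete groups themselves, and their higher rank versions, are studied in \cite{MV,MWY}.

Our main result shows that the tree is not needed. A virtually solvable group has \emph{finite abelian ranks} if none of its sections is an infinite elementary abelian group.

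\begin{thmA}
Let $\La$ be a commensurated virtually polycyclic subgroup of a group $\Ga$, and let $G$ be the relative profinite completion.
\begin{itemize}
\item[(i)] If the amenable radical of $G$ is trivial, then the Plancherel weight is, up to a scalar, the only KMS-weight on $\rg(G)$ for the modular flow.
\item[(ii)] Suppose that every amenable subgroup of $\Ga$ is virtually solvable of finite abelian ranks. Then $G$ is \Cs-simple if and only if its amenable radical is trivial.
\end{itemize}
\end{thmA}

Neither countability nor finite generation of $\Ga$ is assumed. The hypothesis in (ii) holds for generalized Baumslag-Solitar groups of every rank, so the simplicity and uniqueness statements of \cite{Mu} are special cases. It also holds for groups acting on finite-dimensional CAT(0) cube complexes with stabilizers of the same kind (Corollary \ref{cor:cube}). This gives \Cs-simple completions along $\IZ$ which act properly and cocompactly on products of trees.

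Some hypothesis is needed in (ii), by \cite{LB}. One might hope to replace it by the absence of confined amenable subgroups, as in Kennedy's theorem; compare the questions in \cite{CLM}. This fails already for $\La\cong\IZ$ (Example \ref{exa:counter}). The next theorem identifies the missing condition. It applies to the completion of any group along any commensurated abelian subgroup.

\begin{thmB}
Let $G$ be a totally disconnected locally compact group with an abelian open subgroup. Then $G$ is \Cs-simple if and only if both of the following hold.
\begin{itemize}
\item[(a)] For every closed amenable subgroup $H$, the quasi-regular representation $\lambda_{G/H}$ weakly contains $\lambda_G$.
\item[(b)] For every open amenable subgroup $H$, every non-zero tempered representation of $G$ has almost $H$-invariant vectors.
\end{itemize}
Condition \textup{(a)} holds if $G$ has no confined amenable subgroup.
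\end{thmB}

Our starting point is an idea from \cite{S1} and the final remark of \cite{Mu}: exhaust an open subgroup of $G$ by groups $L$ with compact open normal subgroups $W$, and apply the discrete theory to $L/W$. In those papers the groups $L/W$ are \Cs-simple. Here they may have large amenable radicals, and a state which is moved towards the boundary of $L/W$ may lose all its mass on the averaging projections that we need. Lemma \ref{lem:main} gives a condition which prevents this loss, and also passes from the open subgroup to $G$. In Section \ref{sec:compl} we verify the condition by comparing the radicals of infinitely many $L$ inside one amenable subgroup of $\Ga$. Theorem B is proved in Section \ref{sec:ab}.

\section{Preliminaries}
Throughout, $G$ is a totally disconnected locally compact group with a left Haar measure, and representations are unitary.

\subsection{Reduced group \Cs-algebras}
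For a compact open subgroup $V$, we write $p_V$ for the averaging projection and $\pi^V$ for the space of $V$-fixed vectors of a representation $\pi$. Weak containment is denoted by $\prec$, and $\pi$ is \emph{tempered} if $\pi\prec\lambda_G$. Thus $G$ is \Cs-simple exactly when $\lambda_G\prec\pi$ for every non-zero tempered $\pi$.

\subsubsection{States}
A \emph{state of $\pi$} is a state of the \Cs-algebra $\mathrm C^*_\pi(G)$ generated by $\pi(C_c(G))$. We also view it as a positive definite function on $G$. If $L$ is an open subgroup, the states of $\pi|_L$ are the restrictions of the states of $\pi$. The states of $\pi$ equal to $1$ on a compact open subgroup $W$ are bi-$W$-invariant, and they form a compact set for pointwise convergence. If $W$ is normal in $L$, then $\pi^W$ is a representation of the discrete group $L/W$. It is tempered if $\pi$ is, and its states are the states of $\pi|_L$ equal to $1$ on $W$.

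\begin{lem}\label{lem:approx}
Suppose that for arbitrarily small compact open subgroups $V$, and for every compact set $Q$, there is a state $\phi$ of $\pi$ with $\phi(p_V)>0$ and $\phi=0$ on $Q\setminus V$. Then $\lambda_G\prec\pi$.
\end{lem}
\begin{proof}
If $Q$ is bi-$V$-invariant, the state $\phi(p_V\,\cdot\,p_V)/\phi(p_V)$ agrees on $Q$ with the indicator function $1_V$. Hence $1_V$ is a state of $\pi$. It is the state given by the normalized vector $1_V\in L^2(G)$, and these vectors generate $L^2(G)$.
\end{proof}

\subsubsection{KMS-weights}
Weights are non-zero, lower semi-continuous and densely defined. A KMS-weight always means a KMS-weight on $\rg(G)$ for the modular flow $\sigma$, as in \cite[Section 2]{Mu}. Let $C_{cc}(G)$ be the algebra of locally constant functions with compact support. We use the following facts from \cite[Section 2.6]{Ra} and \cite[Section 4]{S2}, which are collected in \cite[Section 2]{Mu}.

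\begin{prop}\label{prop:kms}
A KMS-weight $\psi$ is finite on $C_{cc}(G)$, and $\psi(xy)=\psi(y\sigma_{-i}(x))$ for $x,y\in C_{cc}(G)$. If $\psi(\lambda_gp_V)=0$ for every compact open subgroup $V$ and every $g\notin V$, then $\psi$ is a multiple of the Plancherel weight.
\end{prop}

\subsubsection{Amenable subgroups}
The amenable radical $R(G)$ is the largest closed amenable normal subgroup. If $G$ is \Cs-simple, then $R(G)=\{e\}$, because $\lambda_{G/R(G)}$ is tempered. A closed subgroup is \emph{confined} if some compact subset of $G\setminus\{e\}$ meets all its conjugates.

We call a group \emph{SIN} if it has arbitrarily small compact open normal subgroups. If $W$ is a compact open normal subgroup of $L$, then $W\le R(L)$ and $R(L)/W=R(L/W)$.

\subsection{Boundary actions}
Let $\Delta$ be a discrete group. A \emph{boundary} is a compact minimal strongly proximal $\Delta$-space. We use the following results of \cite{KK,BKKO} about the Furstenberg boundary $\partial_F\Delta$. Its point stabilizers $\Delta_x$ are amenable, the kernel of the action is $R(\Delta)$, and the fixed point set of each element is clopen. The action is free if and only if $\Delta$ is \Cs-simple. Every trace on $\rg(\Delta)$ vanishes outside $R(\Delta)$. The next argument is taken from \cite{BKKO,Haa}.

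\begin{lem}\label{lem:push}
Let $X$ be a $\Delta$-boundary, let $x\in X$, and let $\omega$ be a state of a tempered representation $\rho$ of $\Delta$. There is a net $(g_i)$ in $\Delta$ such that $g_ix\to x$ and the states $\omega(g_i^{-1}\,\cdot\,g_i)$ converge to a state of $\rho$ vanishing outside $\Delta_x$.
\end{lem}
\begin{proof}
Extend $\omega$ to $C(X)\rtimes_{\mathrm r}\Delta$, and let $\mu$ be the resulting measure on $X$. Choose $g_i$ with $g_i(\mu+\delta_x)/2\to\delta_x$. Then $g_i\mu\to\delta_x$ and $g_ix\to x$. A limit $\omega'$ of the conjugated states has $C(X)$ in its multiplicative domain. So $f(x)\omega'(s)=\omega'(s)f(sx)$ for all $f\in C(X)$ and $s\in\Delta$.
\end{proof}

\subsection{Relative profinite completions}
A subgroup $\La\le\Ga$ is \emph{commensurated} if it is commensurable with all its conjugates. The relative profinite completion, or Schlichting completion, is then the closure $G$ of the image of $\Ga$ in $\operatorname{Sym}(\Ga/\La)$. The closure $K$ of the image of $\La$ is a compact open subgroup, and its preimage in $\Ga$ is $\La$. Conversely, let $\Ga$ be dense in $G$, and let $K$ be a compact open subgroup containing no non-trivial normal subgroup of $G$. Then $G$ is the completion of $\Ga$ along $\Ga\cap K$. See \cite{KLQ}.

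The \emph{quasi-centre} $\QZ(G)$ is the normal subgroup of elements with open centralizer.

\subsection{Solvable groups of finite abelian ranks}\label{ss:solv}
Let $\fS$ be the class of virtually solvable groups of finite abelian ranks. It is closed under subgroups, quotients and extensions, and it contains the virtually solvable groups of finite Pr\"ufer rank. Let $A\in\fS$. Its Hirsch length $h(A)$ is finite and is attained on a finitely generated subgroup. For each prime $p$, its elementary abelian $p$-subgroups have bounded rank. If $A$ is abelian, then $A[n]=\{a\mid a^n=e\}$ is finite for all $n$.

Write $\tau(A)$ for the largest normal torsion subgroup. By a theorem of Mal'cev, the Fitting subgroup of $A/\tau(A)$ is torsion-free nilpotent, and the quotient by it is finitely generated \cite[Section 5.2]{LR}.

A subgroup $E$ of a discrete group $\Delta$ is \emph{hyperfinite in $\Delta$} if it is the union of a well-ordered chain $(E_\alpha)$ of normal subgroups of $\Delta$ such that $E_0=\{e\}$, each $E_{\alpha+1}/E_\alpha$ is finite, and $E_\alpha=\bigcup_{\beta<\alpha}E_\beta$ at limit ordinals. Such an $E$ is locally finite, so it lies in $R(\Delta)$.

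\begin{lem}\label{lem:solv}
Let $A\in\fS$.
\begin{itemize}
\item[(i)] If $A$ is a torsion group, it has a chain as above consisting of characteristic subgroups.
\item[(ii)] If $P\le A$ and $h(P)=h(A)$, every element of $A$ has a positive power in $P$.
\item[(iii)] There is a finite set $S\subset A$ such that every automorphism of $A$ fixing $S$ pointwise acts trivially on $A/\tau(A)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Take the derived series of the solvable radical, which has finite index. Refine each factor $B$ by the subgroups $B[n!]$.

(ii) We may assume that $A$ is solvable, and we induct on the derived length. Let $B$ be the last non-trivial derived subgroup. By induction a positive power of the given element has the form $bu$ with $b\in B$ and $u\in P$. The group $\bar B=B/(B\cap P)$ is torsion, so the image of $b$ lies in some finite group $\bar B[n]$. Some power $u^j$ with $j\ge1$ acts trivially on $\bar B[n]$. Then $(bu)^{jn}\in(B\cap P)u^{jn}\subset P$.

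(iii) We may assume $\tau(A)=\{e\}$. Let $U$ be the Fitting subgroup. Choose $S$ to contain generators of $A$ modulo $U$ and generators of a subgroup of $U$ of full Hirsch length. Roots in $U$ are unique. So by (ii), an automorphism fixing $S$ fixes $U$ pointwise, and hence is trivial.
\end{proof}

\section{C$^*$-simplicity and the radicals of open subgroups}\label{sec:crit}
The following sufficient condition plays the role of \cite[Lemma 3.1]{Mu} in our argument.

\begin{lem}\label{lem:main}
Assume that $R(G)=\{e\}$. Let $K$ be a compact open subgroup, and let $M$ be a closed normal subgroup with $C_G(M)=\{e\}$. Suppose that $O:=MK$ is the union of an increasing net $(L_\nu)$ of open SIN subgroups containing $K$, and put $R_\nu:=R(L_\nu)$. Then every KMS-weight is a multiple of the Plancherel weight.

Moreover, $G$ is \Cs-simple if the following hold for a cofinal set of $\nu$.
\begin{itemize}
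\item[(1)] The discrete group $L_\nu/R_\nu$ is \Cs-simple.
\item[(2)] There is a compact open normal subgroup $W\le K$ of $L_\nu$ such that $(K\cap R_\nu)/W$ lies in a subgroup which is hyperfinite in $L_\nu/W$.
\end{itemize}
\end{lem}

Note that $O$ need not be normal and that $R_\nu$ need not be compact. In the next three lemmas we keep the assumptions of the first paragraph of Lemma \ref{lem:main}. Since $R(M)$ is normal in $G$, it is trivial. So $R(O)\cap M$ is trivial, and $R(O)$ centralizes $M$. Hence $R(O)=\{e\}$.

\begin{lem}\label{lem:shrink}
A compact set $Q\subset O\setminus\{e\}$ is disjoint from $R_\nu$ for all large $\nu$.
\end{lem}
\begin{proof}
For $\mu\le\nu$ we have $R_\nu\cap L_\mu\le R_\mu$. So for fixed $\mu$, the groups $R_\nu\cap L_\mu$ with $\nu\ge\mu$ decrease. Let $R$ be the set of elements which lie in $R_\nu$ for all large $\nu$. It is a normal subgroup of $O$, and $R\cap L_\mu=\bigcap_{\nu\ge\mu}(R_\nu\cap L_\mu)$ is closed and amenable. Hence $R$ is closed and amenable, so it is trivial. Take $\mu$ with $Q\subset L_\mu$. The compact sets $Q\cap R_\nu$ with $\nu\ge\mu$ decrease to the empty set, so they are eventually empty.
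\end{proof}

The next lemma deals with the elements outside $O$. Conjugacy classes under normalizers of compact open subgroups also appear in Morando's factoriality criterion \cite{Mo}.

\begin{lem}\label{lem:outer}
For every compact set $Q\subset G\setminus O$ there is $\nu$ with the following property. For each compact open normal subgroup $W$ of $L_\nu$, there is a net $(h_i)$ in $L_\nu$ such that
\[
\phi(h_igh_i^{-1})\to0\qquad(g\in Q)
\]
for every continuous positive definite function $\phi$ on $G$ whose restriction to $O$ is a multiple of $1_W$.
\end{lem}
\begin{proof}
For a subgroup $P\le M$ generated by a compact set, let $B_P$ be the group of elements of $G$ whose $P$-conjugacy class is relatively compact. Since $P$ lies in some $L_\nu$, it normalizes a compact open subgroup. Hence $B_P$ is open and closed. The intersection $B$ of all $B_P$ is a closed normal subgroup of $G$.

Let $P$ be a compactly generated open subgroup of $B\cap M$, and take $\nu$ with $P\le L_\nu$. Since $P\le B_P$, the image of $P$ in any discrete quotient of $L_\nu$ has finite conjugacy classes, so it is amenable. Thus $P$ is amenable. It follows that $B\cap M$ is amenable, hence trivial. So $B$ centralizes $M$, and $B=\{e\}$.

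By compactness there is $P$ with $B_P\cap Q=\emptyset$. Take $\nu$ with $P\le L_\nu$, and let $W$ be as in the statement. The group $P$ acts by conjugation on $W\backslash G/W$. The finitely many double cosets meeting $Q$ have infinite orbits. By Neumann's lemma, they can be moved simultaneously off any finite set. So there is a net $(h_i)$ in $P$ such that $h_igh_i^{-1}$ leaves every compact set, for each $g\in Q$.

We may assume $\phi|_O=1_W$. Write $\phi=\langle\pi(\cdot)\xi,\xi\rangle$. The vectors $\pi(o^{-1})\xi$, for $Wo\in W\backslash O$, are orthonormal. Bessel's inequality gives
\[
\sum_{Wo\in W\backslash O}|\phi(og)|^2\le1,
\]
so $\phi$ vanishes at infinity on $Og$. Since $M$ is normal, we have $h_igh_i^{-1}\in Mg\subset Og$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:extend}
If a representation $\pi$ of $G$ satisfies $\lambda_O\prec\pi|_O$, then $\lambda_G\prec\pi$.
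\end{lem}
\begin{proof}
Let $V\le K$ be open and let $Q\subset G$ be compact. Apply Lemma \ref{lem:outer} to $Q\setminus O$, with $W\le V$. The state $1_W$ of $\pi|_O$ extends to a state $\phi$ of $\pi$. A limit point of the states $\phi(h_i\,\cdot\,h_i^{-1})$ equals $1_W$ on $O$ and vanishes on $Q\setminus O$. Its value on $p_V$ is $[V:W]^{-1}$, so Lemma \ref{lem:approx} applies.
\end{proof}

The last ingredient concerns discrete groups, and it is where condition (2) is used. The claim in its proof is a relative form of Echterhoff's theorem on FC-hypercentral groups \cite{Ec}. The inductive step is modelled on Izumi's treatment of finite index inclusions \cite{Iz}.

\begin{lem}\label{lem:retain}
Let $\Delta$ be a discrete group such that $\Delta/R(\Delta)$ is \Cs-simple. Let $E$ be hyperfinite in $\Delta$, and let $F\le E$ be finite. Every tempered representation $\rho$ with $\rho^F\ne0$ has a state which vanishes outside $R(\Delta)$ and is strictly positive on $p_F$.
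\end{lem}
\begin{proof}
Passing to an irreducible representation of $\mathrm C^*_\rho(\Delta)$ which does not kill $p_F$, we may assume that $\rho$ is irreducible. Let $(E_\alpha)$ be a chain for $E$, and put $B_\alpha:=\mathrm C^*_\rho(E_\alpha)$. We claim that $B_\alpha$ has no non-trivial $\Delta$-invariant ideal. This is clear for $\alpha=0$, and it passes to closures of increasing unions.

Assume the claim for $B:=B_\alpha$, and put $n:=[E_{\alpha+1}:E_\alpha]$. Let $D$ be the \Cs-algebra generated by $E_{\alpha+1}$ in the representation $\rho\otimes\lambda_{\Delta/E_\alpha}$. It contains $B=B\otimes1$, and it maps equivariantly onto $B_{\alpha+1}$. There is an equivariant conditional expectation $\IE\colon D\to B$ which kills $E_{\alpha+1}\setminus E_\alpha$. Every $y\in D$ has the form $\sum_{j=1}^nu_jb_j$, with coset representatives $u_j$ and $b_j\in B$. Hence
\[
y^*y\le n\sum_jb_j^*b_j=n\,\IE(y^*y).
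\]

Let $J$ be an invariant ideal of $D$. Let $(e_i)$ be an increasing approximate unit of $J$, with supremum $z\in D^{**}$. The element $\IE(z)\in B^{**}$ is central and $\Delta$-invariant. In an irreducible representation $\theta$ of $B$, it is the scalar $\sup_i\|\theta(\IE(e_i))\|$. This is a lower semi-continuous invariant function on the spectrum of $B$. By the inductive hypothesis it is a constant $t$.

The decreasing net of positive elements $t-\IE(e_i)$ therefore tends to zero on pure states. Its limit on the state space is affine and upper semi-continuous, so it vanishes by Bauer's maximum principle. By Dini's theorem, $\IE(e_i)\to t$ in norm. Since $0\le e_j-e_i\le n\,\IE(e_j-e_i)$ for $j\ge i$, we get $z\in J$. The image of $z$ in $B_{\alpha+1}$ is a projection commuting with $\rho(\Delta)$, so it is $0$ or $1$. Thus the image of $J$ is $0$ or $B_{\alpha+1}$, and the claim follows.

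By the claim, the conjugates of $\rho(p_F)$ generate $\mathrm C^*_\rho(E)$ as an ideal. So there are finitely many $g_j\in\Delta$ and $y_j\in\IC[E]$ with
\[
\sum_j\rho(y_j^*g_j^{-1}p_Fg_jy_j)\ge\tfrac12.
\]
Lemma \ref{lem:push}, applied to $\partial_F(\Delta/R(\Delta))$, gives a state $\omega$ of $\rho$ vanishing outside $R(\Delta)$. Since $E\le R(\Delta)$, each functional $\omega(y_j^*g_j^{-1}\,\cdot\,g_jy_j)$ also vanishes outside $R(\Delta)$. One of them is strictly positive on $p_F$, and we normalize it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $\psi$ be a KMS-weight. For a compact open subgroup $W$, the function $\phi_W(g):=\psi(p_W\lambda_gp_W)$ comes from a bounded positive functional on $\rg(G)$. We have $\psi(f)=\int f\phi_W$ for bi-$W$-invariant $f\in C_{cc}(G)$.

Suppose that $W$ is normal in $L_\nu$. The modular function is trivial on $L_\nu$, so $\sigma$ fixes $\lambda_hp_W$ for $h\in L_\nu$. By Proposition \ref{prop:kms}, the function $\phi_W$ is invariant under conjugation by $L_\nu$. In particular it defines a trace on $\rg(L_\nu/W)$, so it vanishes on $L_\nu\setminus R_\nu$.

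Let $f\in C_{cc}(G)$ be supported in $O\setminus\{e\}$. By Lemma \ref{lem:shrink}, its support lies in some $L_\nu\setminus R_\nu$. Taking $W$ small and normal in $L_\nu$, we get $\psi(f)=0$. Applying this to $f=p_W\lambda_gp_W$, we see that $\phi_W|_O$ is a multiple of $1_W$ for every compact open $W\le O$.

Now let $f$ be supported in $G\setminus O$. Apply Lemma \ref{lem:outer} to its support, with $W$ so small that $f$ is bi-$W$-invariant. On the support we have $\phi_W(g)=\phi_W(h_igh_i^{-1})\to0$, so again $\psi(f)=0$. Thus $\psi(f)=0$ whenever $f(e)=0$. By Proposition \ref{prop:kms}, $\psi$ is a multiple of the Plancherel weight.

Next assume (1) and (2), and let $\pi$ be a non-zero tempered representation of $G$. Let $V\le K$ be an open subgroup, so small that $\pi^V\ne0$. Let $Q\subset O$ be a compact set containing $K$. By Lemma \ref{lem:shrink}, there is $\nu$ satisfying (1) and (2) with $Q\subset L_\nu$ and $Q\cap R_\nu\subset V$. Put $F:=K\cap R_\nu=V\cap R_\nu$.

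Apply Lemma \ref{lem:retain} to the group $L_\nu/W$, the finite subgroup $F/W$ and the representation $\pi^W$. We obtain a state $\phi$ of $\pi|_O$ which vanishes on $L_\nu\setminus R_\nu$ and has $\phi(p_F)>0$. Then $\phi=0$ on $Q\setminus V$, and $\phi(p_V)=\phi(p_F)/[V:F]>0$. Lemma \ref{lem:approx} gives $\lambda_O\prec\pi|_O$, and Lemma \ref{lem:extend} gives $\lambda_G\prec\pi$.
\end{proof}

\begin{exa}\label{exa:qz}
Suppose that $R(G)=\{e\}$ and $C_G(\QZ(G))=\{e\}$. Take $M:=\overline{\QZ(G)}$ and $L_W:=C_G(W)K$, where $W$ runs through the open normal subgroups of $K$. These data satisfy the first paragraph of Lemma \ref{lem:main}, so the KMS-weight is unique.

If $G$ has an abelian open subgroup, the second assumption follows from the first. Indeed, $\QZ(G)$ is then open, so it contains its own centralizer. This centralizer is therefore an abelian normal subgroup of $G$.
\end{exa}

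\section{Commensurated polycyclic subgroups and their completions}\label{sec:compl}
In this section $\Ga$ is a dense subgroup of $G$, the subgroup $K\le G$ is compact open, and $\La:=\Ga\cap K$. Put
\[
N:=\Ga\cap\QZ(G),\qquad M:=\overline N.
\]
Then $N$ consists of the elements of $\Ga$ which centralize a finite index subgroup of $\La$, and $M$ is normal in $G$. We prove the following form of the main theorem.

\begin{thm}\label{thm:main}
Suppose that $R(G)=\{e\}$. Suppose also that $\La$ is virtually polycyclic, or more generally that $C_G(M)=\{e\}$. Then every KMS-weight is a multiple of the Plancherel weight. If, in addition, every amenable subgroup of the discrete group $N$ belongs to $\fS$, then $G$ is \Cs-simple.
\end{thm}

Theorem A follows by replacing the group there by its image in the completion. The kernel lies in the polycyclic-by-finite subgroup along which we complete, so the hypotheses pass to the image. We have already noted that \Cs-simplicity forces $R(G)=\{e\}$.

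The proof takes three lemmas. The first justifies the words ``more generally''.

\begin{lem}\label{lem:poly}
If $R(G)=\{e\}$ and $\La$ is virtually polycyclic, then $C_G(M)=\{e\}$.
\end{lem}
\begin{proof}
Let $\La_1\le\La$ be a torsion-free polycyclic subgroup of finite index. Its Fitting subgroup $U$ is nilpotent and satisfies $C_{\La_1}(U)=Z(U)$. For $\gamma\in\Ga$, choose a finite index normal subgroup $\La_2$ of $\La_1$ inside $\gamma\La_1\gamma^{-1}$. Then $\gamma U\gamma^{-1}\cap\La_2$ is nilpotent and normal in $\La_2$. So it lies in the Fitting subgroup of $\La_2$, and hence in $U$. It follows that $U$ is commensurated in $\Ga$.

Conjugation by $\gamma$ on $U\cap\gamma^{-1}U\gamma$ extends uniquely to an automorphism $r(\gamma)$ of the rational Mal'cev completion of $U$. We regard $r$ as a linear representation on its Lie algebra. We have $\La_1\cap\ker r=Z(U)$.

We claim that $[\ker r,\ker r]\le N$. For $\gamma\in\ker r$ and $x\in\La_\gamma:=\La_1\cap\gamma^{-1}\La_1\gamma$, put
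\[
c_\gamma(x):=x^{-1}\gamma x\gamma^{-1}\in\La_1\cap\ker r=Z(U).
\]
If $x\in U\cap\La_\gamma$, then $\gamma x\gamma^{-1}\in U$, so $\gamma x\gamma^{-1}=r(\gamma)x=x$. Now let $\gamma,\delta\in\ker r$. For $x$ in a suitable finite index subgroup of $\La_1$, both $c_\gamma(x)$ and $c_\delta(x)$ lie in $Z(U)\cap\La_\gamma\cap\La_\delta$. So they commute with $\gamma$, with $\delta$, and with each other. Thus $\gamma\delta$ and $\delta\gamma$ both conjugate $x$ to $x\,c_\gamma(x)c_\delta(x)$. This proves the claim.

Let $\mathbf H$ be the identity component of the Zariski closure of $r(\La_1)$. It is solvable, and it is normalized by $r(\Ga)$ because $\La_1$ is commensurated. So $\Ga_0:=r^{-1}(\mathbf H)$ is normal in $\Ga$ and contains a finite index subgroup of $\La_1$. By the claim, some derived subgroup $\Ga_0^{(d)}$ lies in $N$. Hence $G_0:=\overline{\Ga_0}$ is an open normal subgroup with $G_0^{(d)}\le M$. It contains the solvable compact open subgroup $K_0:=\overline{\La_1\cap\Ga_0}$.

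Put $C:=C_G(M)$. Since $R(G)$ is trivial, so is every solvable normal subgroup of $G$. Therefore $C\cap M=\{e\}$, and then $C\cap G_0=\{e\}$. So $C$ centralizes $G_0$, and $K_0\times C$ is an open subgroup of $G$. By density, $\Ga_2:=\Ga\cap(K_0\times C)$ projects onto $C$. As $K_0$ is solvable, some derived subgroup of $\Ga_2$ lies in $\Ga\cap C$. But $\Ga\cap C$ centralizes $K_0$, so it lies in $N\cap C=\{e\}$. Hence $C$ is solvable, and therefore trivial.
\end{proof}

The second lemma gives condition (1) of Lemma \ref{lem:main}. For related criteria in terms of amenable subgroups, see \cite[Section 6]{BKKO} and \cite{FL}.

\begin{lem}\label{lem:discrete}
If all amenable subgroups of a discrete group $\Delta$ belong to $\fS$, then $\Delta/R(\Delta)$ is \Cs-simple.
\end{lem}
\begin{proof}
We may assume $R(\Delta)=\{e\}$, so that $\Delta$ acts faithfully on $X:=\partial_F\Delta$. For a non-empty finite set $Y\subset X$, put $\Delta_Y:=\bigcap_{y\in Y}\Delta_y$. If $P\le\Delta_x$ is finitely generated, then $\Fix(P)$ is a neighbourhood of $x$. By strong proximality and minimality, it contains a translate of $Y$. Thus
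\begin{equation}\label{eq:conj}
\text{every finitely generated }P\le\Delta_x\text{ has a conjugate in }\Delta_Y.
\end{equation}
In particular, all the groups $\Delta_x$ and $\Delta_Y$ have the same Hirsch length $h$.

Fix $x$, and take a finitely generated $P\le\Delta_x$ with $h(P)=h$. Cover $X$ by finitely many sets $g_j\Fix(P)$, and let $Y$ consist of the points $g_jx$. Apply Lemma \ref{lem:solv}(ii) in each $\Delta_{g_jx}$. It shows that every element of $\Delta_Y$ has a positive power in $\bigcap_jg_jPg_j^{-1}$. This intersection acts trivially on $X$. So $\Delta_Y$ is torsion, $h=0$, and $\Delta_x$ is torsion.

Suppose that $\Delta_x\ne\{e\}$. By Lemma \ref{lem:solv}(i), it has a non-trivial finite normal subgroup $F$. Let $p$ be a prime dividing $|F|$. By faithfulness there is a finite set $Y\ni x$ with $\Delta_Y\cap F=\{e\}$. By \eqref{eq:conj}, $\Delta_Y$ contains an elementary abelian $p$-group $P$ whose rank is the largest occurring in $\Delta_x$. Counting $P$-orbits in $F$ shows that $p$ divides $|C_F(P)|$. An element of order $p$ in $C_F(P)$ generates with $P$ an elementary abelian subgroup of $\Delta_x$ of larger rank. This is a contradiction, so the action is free.
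\end{proof}

For an open normal subgroup $W$ of $K$, put
\[
C_W:=C_\Ga(W),\qquad L_W:=C_WK,\qquad R_W:=R(L_W).
\]
Since $\La$ normalizes $C_W$, the set $L_W$ is the closure of the group $C_W\La$. It normalizes every open normal subgroup of $K$ contained in $W$, so it is an open SIN subgroup. The groups $L_W$ increase as $W$ decreases, and their union is $NK=MK$.

\begin{lem}\label{lem:hyper}
Suppose that $R(G)=C_G(M)=\{e\}$ and that all amenable subgroups of $N$ belong to $\fS$. Then there are arbitrarily small $W$ such that $(K\cap R_W)/W$ lies in a subgroup which is hyperfinite in $L_W/W$.
\end{lem}
\begin{proof}
Let $W_0$ be given. By Lemma \ref{lem:shrink}, there are open normal subgroups $W_0\ge W_1\ge\cdots$ of $K$ such that
\[
K\cap R_k\le W_{k-1}\qquad(k\ge1).
\]
Here and below we write the index $k$ for $W_k$. Put $A_k:=C_k\cap R_k$. The subgroup $A_k\cap W_k$ is central in $A_k$, and the quotient embeds in $R_k/W_k$. So $A_k$ is amenable as a discrete group. It is normalized by $C_k\La$, and in particular by $A_j$ for $j\le k$. Therefore
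\[
A:=\bigcup_kA_0A_1\cdots A_k
\]
is an amenable subgroup of $N$ normalized by $\La$. Choose a finite set $S\subset A$ as in Lemma \ref{lem:solv}(iii), and choose $k\ge1$ with $S\subset C_{k-1}$. We show that $W_k$ has the required property.

Put $F:=K\cap R_k$ and $T:=\tau(A_k)$. Then $T$ is normalized by $C_k\La$. Let $f\in F\cap\La$. Since $f\in W_{k-1}$, it centralizes $S$, so it acts trivially on $A/\tau(A)$. As $A_k\cap\tau(A)\le T$, it acts trivially on $A_k/T$.

Let $c\in C_k$, and consider
\[
a:=fcf^{-1}c^{-1}\in C_k\cap R_k=A_k.
\]
Both $f$ and $cf^{-1}c^{-1}$ act trivially on $A_k/T$, so $aT$ is central in $A_k/T$. Moreover, $f^mcf^{-m}\in a^mcT$ for all $m\ge1$. For $m=[K:W_k]$ we have $f^m\in W_k$, so $f^m$ commutes with $c$. Hence $a^m\in T$. Thus $\langle a\rangle T$ is a normal torsion subgroup of $A_k$, and $a\in T$.

We have shown that $C_k$ centralizes $F\cap\La$ modulo $T$. Now $F=(F\cap\La)W_k$ is normalized by $\La$, and $C_k\La$ maps onto $L_k/W_k$. So $E:=FT$ is a normal subgroup of $L_k$, in which $TW_k$ has finite index. By Lemma \ref{lem:solv}(i), the group $TW_k/W_k$ is hyperfinite in $L_k/W_k$. Hence so is $E/W_k$.
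\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:poly}, we have $C_G(M)=\{e\}$ in either case. So Lemma \ref{lem:main} applies to the net $(L_W)$, and it gives the uniqueness of the KMS-weight.

Now assume that the amenable subgroups of $N$ lie in $\fS$. The group $L_W/W$ contains $C_W/(C_W\cap W)$ with finite index, and $C_W\cap W$ is central in $C_W$. So the amenable subgroups of $L_W/W$ also lie in $\fS$. Lemma \ref{lem:discrete} gives condition (1) of Lemma \ref{lem:main} for every $W$. Lemma \ref{lem:hyper} gives condition (2) for a cofinal set of $W$.
\end{proof}

We now return to geometry. An action on a tree is \emph{of general type} if it has no finite orbit of vertices or ends. The complexes below need not be locally finite. Their automorphism groups carry the topology of pointwise convergence on vertices.

\begin{cor}\label{cor:cube}
Let a group act on a finite-dimensional CAT(0) cube complex $X$. Suppose that the vertex stabilizers are virtually polycyclic, are pairwise commensurable, and fall into finitely many isomorphism classes. Let $G$ be the closure of the image in $\Aut(X)$. Then $G$ is \Cs-simple if and only if $R(G)=\{e\}$, and in that case its KMS-weight is unique up to a scalar.

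We have $R(G)=\{e\}$ whenever $X$ is a finite product of trees and the group acts on each factor minimally and with general type.
\end{cor}
\begin{proof}
The vertex stabilizers have finite orbits, so their closures are compact open subgroups of $G$. Let $\Ga$ be the image of the group. By Theorem \ref{thm:main}, the first assertion follows once we show that every amenable $A\le\Ga$ lies in $\fS$.

Since $A$ has no non-abelian free subgroup, a finite index subgroup $A_1$ fixes a point of the Roller compactification \cite{Fer}. By Caprace's appendix to \cite{CFI}, there is a normal subgroup $E$ of $A_1$ such that $A_1/E$ is finitely generated and virtually abelian, and every finitely generated subgroup of $E$ stabilizes a cube.

So there are $m,d,r$ such that each finitely generated subgroup of $E$ has Pr\"ufer rank at most $r$, and has a solvable normal subgroup of index at most $m$ and derived length at most $d$. The subgroup $E'$ generated by the $m!$-th powers in $E$ is therefore solvable. The finitely generated subgroups of $E/E'$ have order at most $m(m!)^{rd}$, so $E/E'$ is finite. Thus $E\in\fS$, and $A\in\fS$.

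For the last assertion, suppose that $R(G)$ acts non-trivially on some factor. A non-trivial normal subgroup of a minimal group of general type is again of general type. So $R(G)$ contains a non-abelian free group acting freely on that factor. This subgroup meets the vertex stabilizers trivially, so it is discrete. This contradicts the amenability of $R(G)$.
\end{proof}

\begin{exa}
Consider a graph of infinite cyclic groups as in the main theorem of \cite{Mu}. The graph is not a tree, and each edge group is a proper subgroup of the adjacent vertex groups. On the Bass-Serre tree, no vertex stabilizer fixes an adjacent edge. So the action is minimal and fixes no end. The tree is not a line, since the graph would then be a single segment. Hence the action is of general type, and Corollary \ref{cor:cube} gives \Cs-simplicity and the uniqueness of the KMS-weight. The same argument applies to graphs of groups $\IZ^n$.
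\end{exa}

\begin{exa}
Let
\[
\Ga:=\langle a,s,t\mid st=ts,\ sa^2s^{-1}=a^3,\ ta^5t^{-1}=a^7\rangle;
\]
compare the higher Baumslag-Solitar groups of \cite{CKQ}. This is the fundamental group of a complex of infinite cyclic groups over a torus with one square. By the Chinese remainder theorem, the link in the local development is the complete bipartite graph on $\IZ/2\sqcup\IZ/3$ and $\IZ/5\sqcup\IZ/7$. So the complex is non-positively curved and developable \cite[Chapter III.$\mathcal C$]{BH}. Thus $\Ga$ acts vertex-transitively on the product of the regular trees of valencies $5$ and $12$, with stabilizer $\langle a\rangle$.

In each factor, $a$ fixes a vertex and none of the adjacent edges. So both actions are minimal and of general type, and the closure of $\Ga$ is \Cs-simple. It is not unimodular, and hence not discrete.
\end{exa}

\section{Completions along abelian subgroups}\label{sec:ab}
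In this section we make no assumption on the structure of the amenable subgroups.

\begin{proof}[Proof of Theorem B]
Suppose that $G$ is \Cs-simple and that $H$ is a closed amenable subgroup. Then $\lambda_{G/H}$ is tempered, so it is weakly equivalent to $\lambda_G$. Every non-zero tempered $\pi$ is also weakly equivalent to $\lambda_G$, so $1_H\prec\lambda_H\prec\pi|_H$. This gives (a) and (b). If $H$ is not confined, its conjugates accumulate at $\{e\}$ in the Chabauty topology. Then $\lambda_G\prec\lambda_{G/H}$ by continuity of induction \cite{Fell}, which proves the last assertion.

Conversely, assume (a) and (b). Taking $H=R(G)$ in (a), we see that $R(G)$ acts trivially on $L^2(G)$. So $R(G)=\{e\}$. Let $K$ be an abelian compact open subgroup. By Example \ref{exa:qz}, the results of Section \ref{sec:crit} apply with $M=O=\QZ(G)$ and $L_W=C_G(W)$. Let $\pi$ be a non-zero tempered representation of $G$.

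Fix $W$, put $\Delta:=L_W/W$, and choose $x\in\partial_F\Delta$. The preimage $H_W\le L_W$ of $\Delta_x$ is open and amenable. By (b), there is a state of $\pi$ equal to $1$ on $H_W$. It defines a state $\omega$ of $\pi^W$. Apply Lemma \ref{lem:push} to $\omega$. For $s\in\Delta_x$, the set $\Fix(s)$ is open, so $g_i^{-1}sg_i\in\Delta_x$ for large $i$. Hence the limit state is the indicator function of $\Delta_x$, and
\begin{equation}\label{eq:qr}
\lambda_{L_W/H_W}\prec\pi|_{L_W}.
\end{equation}

Pass to a subnet along which $H_W$ converges to a closed subgroup $H\le O$ in the Chabauty topology. Fix $W'$. Any finitely many elements of the image of $H\cap L_{W'}$ in $L_{W'}/W'$ eventually lie in the image of the amenable group $H_W\cap L_{W'}$. So $H\cap L_{W'}$ is amenable for every $W'$, and hence $H$ is amenable.

Every element of $O$ normalizes a compact open subgroup, so closed subgroups of $O$ are unimodular. Let $V\le K$ be open, with normalized Haar measure $m_V$. The normalized indicator function of $VH/H$ in $L^2(O/H)$ gives the state
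\[
\phi_{V,H}(g)=m_V\{v\in V\mid Vgv\cap H\ne\emptyset\}.
\]
By \eqref{eq:qr}, the same formula with $H_W$ defines a state of $\pi|_{L_W}$. On a given compact set, only finitely many cosets $Vgv$ occur. Meeting such a coset is an open and closed condition in the Chabauty topology. So $\phi_{V,H_W}$ eventually agrees with $\phi_{V,H}$ on each compact set, and $\phi_{V,H}$ is a state of $\pi|_O$. The vectors in question generate $L^2(O/H)$ as $V$ varies. Therefore $\lambda_{O/H}\prec\pi|_O$.

Since $O$ is normal, we also have $\lambda_{O/gHg^{-1}}\prec\pi|_O$ for all $g\in G$. By (a),
\[
\lambda_O\prec\lambda_G|_O\prec\lambda_{G/H}|_O\cong\bigoplus_{gO\in G/O}\lambda_{O/gHg^{-1}}\prec\pi|_O.
\]
Lemma \ref{lem:extend} now gives $\lambda_G\prec\pi$.
\end{proof}

For discrete groups, (a) implies (b) by \cite{KK,BKKO}. This is no longer true for completions along $\IZ$.

\begin{exa}\label{exa:counter}
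We construct a completion $G$ along an infinite cyclic subgroup which has no confined amenable subgroup and is not \Cs-simple. By Theorem A(i), its KMS-weight is unique.

Let $q_0,q_1,\dots$ be distinct primes, and let $\Delta_0=\langle z_0\rangle$ have order $q_0$. For $n\ge1$ put
\[
P_n:=\Delta_{n-1}*\IZ,\qquad A_n:=\bigoplus_{P_n/\Delta_{n-1}}\IZ/q_n,\qquad\Delta_n:=A_n\rtimes P_n.
\]
Let $z_n\in A_n$ be the generator supported at the base point $x_n\in P_n/\Delta_{n-1}$. It commutes with $\Delta_{n-1}$. Put $K_n:=\prod_{j>n}\langle z_j\rangle$ and $L_n:=\Delta_n\times K_n$. Then $L_{n-1}=\Delta_{n-1}\times\langle z_n\rangle\times K_n$ is an open subgroup of $L_n$. Let $G:=\bigcup_nL_n$. It has the compact open subgroup $K:=L_0=\prod_{j\ge0}\langle z_j\rangle$.

Let $J\le G$ be closed and amenable, and let $Q\subset G\setminus\{e\}$ be compact. Choose $n$ with $Q\subset L_{n-1}\setminus K_{n-1}$. The quotient map $L_n\to P_n$ sends $Q$ to a finite set not containing $e$. The free product $P_n$ is \Cs-simple \cite{PS}. So by \cite{Ke}, some conjugate of the image of $J\cap L_n$ misses this finite set. Hence a conjugate of $J$ misses $Q$, and $J$ is not confined. In particular, $R(G)=\{e\}$.

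Define a retraction $\varepsilon\colon G\to K$ by killing the free factors $\IZ$ and summing the coordinates on each $A_n$. The element $(z_j)_j$ generates a dense infinite cyclic subgroup $\La$ of $K$. The group $\Ga:=\varepsilon^{-1}(\La)$ is dense in $G$, and $\Ga\cap K=\La$. So $G$ is the completion of $\Ga$ along $\La$.

Put $H_0:=\Delta_0$ and $H_n:=A_n\rtimes H_{n-1}$. These groups are locally finite, so $H:=\bigcup_n(H_n\times K_n)$ is open and amenable. It has a continuous character $\chi$, trivial on $K_0$, given by
\[
\chi(z_0)=\exp\Big(\frac{2\pi i}{q_0}\Big),\qquad
\chi(a)=\exp\Big(\frac{2\pi i}{q_n}\sum_{x\ne x_n}a(x)\Big)\quad(a\in A_n).
\]
The induced representation $\pi:=\operatorname{Ind}_H^G\chi$ is tempered. It has a non-zero $K$-fixed vector only if $\chi$ is trivial on some $H\cap gKg^{-1}$, and this condition depends only on $HgK$.

Choose a representative $g\in\Delta_n$ of the double coset with $n$ minimal. If $n=0$, the intersection contains $z_0$. If $n\ge1$, we may take $g\in P_n\setminus\Delta_{n-1}$, because $A_n\le H$. Then the intersection contains $gz_ng^{-1}$, which is supported at $gx_n\ne x_n$. In both cases $\chi$ is non-trivial on the intersection. Thus $\pi(p_K)=0$, and $G$ is not \Cs-simple.
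\end{exa}

\begin{rem}
The group $\Ga$ in Example \ref{exa:counter} has amenable subgroups which are not virtually solvable. We do not know whether Theorem A(ii) remains true if the amenable subgroups are only assumed to be virtually solvable, with no condition on ranks. We also do not know a purely group-theoretic form of the conditions in Theorem B.
\end{rem}

\end{document}
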